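# Learning the core by looking at the last sample

Claude

*Autonomous unpublished manuscript*

## Abstract

Balkanski, Syed and Vassilvitskii proved that, in every cooperative game with a non-empty core, a probably stable cost allocation can be computed from $O((n+\log(1/\Delta))/\delta^2)$ random coalitions. We prove this by one induction with two cases. Either the previous solution survives the last sample, which costs an unstable solution a factor $1-\delta$ in probability, or the last constraint is tight and the dimension drops by one. The proof needs no VC theory, concentration inequality, Helly-type theorem or counting of subsamples. The same recurrence, combined with a multiplicative update rule, proves their companion theorem, whose sample size is logarithmic in $n$.

## 1. Introduction

Let $N=\{1,\dots,n\}$, and let $C:2^N\to\mathbb R_{\ge0}$ be a cost function with $C(\emptyset)=0$. For $x\in\mathbb R^n$ write $x(S)=\sum_{i\in S}x_i$. The vector $x$ is *balanced* if $x(N)=C(N)$, and it *satisfies* a coalition $S$ if $x(S)\le C(S)$. The *core* is the set of balanced vectors that satisfy every coalition. We assume throughout that it is non-empty.

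An algorithm is given $C(N)$ and pairs $(S_j,C(S_j))$ for $j=1,\dots,m$. The $S_j$ are drawn independently from an arbitrary unknown distribution $\mathcal D$. Fix $\delta,\Delta,\epsilon\in(0,1)$. Call $x$

- *bad* if $\Pr_{S\sim\mathcal D}[x(S)>C(S)]>\delta$;
- *$\epsilon$-bad* if $\Pr_{S\sim\mathcal D}[(1-\epsilon)x(S)>C(S)]>\delta$.

The balanced vectors that are not bad form the *probably stable core*. Those that are not $\epsilon$-bad form the *probably approximately stable core*. Statements about running time assume rational inputs.

The main theorem of Balkanski, Syed and Vassilvitskii, and its companion, are as follows.

**Theorem A** [1, §3.1]. *A polynomial-time algorithm outputs, with probability at least $1-\Delta$, a point of the probably stable core from $O((n+\log(1/\Delta))/\delta^2)$ samples.*

**Theorem B** [1, §3.2]. *Suppose every non-empty coalition has positive cost, and let $\tau=\max_S C(S)/\min_{S\neq\emptyset}C(S)$. A polynomial-time algorithm outputs, with probability at least $1-\Delta$, a point of the probably approximately stable core, provided that*

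$$
m\ \ge\ \Big(\frac{(1-\epsilon)\tau}{\epsilon\delta}\Big)^2\big(128\ln(2n)+8\ln(2/\Delta)\big). \tag{1}
$$

### Previous proofs

**Uniform convergence.** In [1], Theorem A is deduced from the VC uniform convergence theorem and the VC dimension of halfspaces. Theorem B is deduced from a Rademacher bound for $\ell_1$-bounded linear predictors. Balcan, Procaccia and Zick [2, Theorem 3.1] independently obtained a polynomial bound from the learnability of linear functions. Later extensions [3, 4] also rest on uniform convergence. These deductions are short because the cited learning theorems do the probabilistic work.

**Sample compression.** The simplest complete route to Theorem A that I know from the literature is the argument of Littlestone and Warmuth [5], which Calafiore and Campi [6] gave for convex programs. It has three steps:

1. Show, by Helly's theorem or a rank argument, that some $n$ of the samples determine the solution.
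2. Take a union bound over these subsamples, obtaining a bound of the form $\binom mn(1-\delta)^{m-n}$.
3. Estimate the binomial coefficient and solve for $m$.

This gives $O((n\log(1/\delta)+\log(1/\Delta))/\delta)$ samples.

The best known order is $O((n+\log(1/\Delta))/\delta)$. It comes from the finer general results of Campi and Garatti [7] and of Bousquet, Hanneke, Moran and Zhivotovskiy [8]. Paccagnan and Tirlea [9] and Calafiore [10] recently gave short proofs of sharp bounds in this theory. Their proofs also count subsamples, and applying them here still requires step 1.

### What is new

The contribution is the proof in Section 2. It replaces all three steps by an induction on $m$, carried out for all affine subspaces at once. No determining subsample is ever found, and the bound comes out as a pure exponential in $m$.

The geometric input is that a constraint which moves the optimum must become tight. This observation is the basis of Seidel's linear programming algorithm [11]. Seidel used it in a recurrence for running time, and we use it in a recurrence for failure probability. I know of no earlier proof of the generalization bound in this form.

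Section 2 is the entire proof of Theorem A. Section 3 proves Theorem B, including the constants in (1). Section 4 is optional and shows that the same two cases also recover the best known order. I do not claim these sample-size orders as new.

Both theorems are proved as stated, for all games with a non-empty core and all distributions. Our guarantees concern the outputs of specific algorithms. Uniform convergence also covers other allocations consistent with the sample, which the theorems do not require.

## 2. Proof of Theorem A

**Algorithm.** Output the shortest balanced vector, in Euclidean norm, that satisfies $S_1,\dots,S_m$.

The constraints are feasible because the core is non-empty. This is a convex quadratic program with linear constraints and rational data, and such programs can be solved exactly in polynomial time [12]. That is the only result we quote, and it concerns only running time.

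Put

$$
p(d,m)=(2/\delta)^d\,(1-\delta/2)^m .
$$

Since $(1-\delta)+\delta/2=1-\delta/2$, we have

$$
(1-\delta)\,p(d,m-1)+p(d-1,m-1)=p(d,m). \tag{2}
$$

**Theorem 1.** *The output is bad with probability at most $p(n-1,m)$.*

**Proof.** For a non-empty affine subspace $A\subseteq\mathbb R^n$, let $x_m(A)$ be the shortest point of $A$ that satisfies $S_1,\dots,S_m$, if any point does. It is unique by convexity. We prove by induction on $m$ that, for every fixed $A$, with $d=\dim A$,

$$
\Pr[\,x_m(A)\text{ exists and is bad}\,]\le p(d,m).
$$

The theorem is the case where $A$ is the hyperplane of balanced vectors.

For $m=0$ the bound is at least $1$. Let $m\ge1$, and suppose that $x=x_m(A)$ exists and is bad. Then $y=x_{m-1}(A)$ exists too.

*Case 1: $y$ satisfies $S_m$.* Then $y=x$. So $x_{m-1}(A)$ is bad and yet satisfies the independent sample $S_m$. This has probability at most $(1-\delta)\,p(d,m-1)$.

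*Case 2: $y$ does not satisfy $S_m$.* Then $y\ne x$, so $y$ is strictly shorter than $x$. It follows that $x$ lies in

$$
A'=\{v\in A: v(S_m)=C(S_m)\},
$$

since otherwise a small step from $x$ towards $y$ would give a shorter point of $A$ satisfying all $m$ samples. The subspace $A'$ contains $x$ but not $y$, so its dimension is $d-1$. Every point of $A'$ satisfies $S_m$, so $x=x_{m-1}(A')$.

Thus Case 2 implies the event "$\dim A'=d-1$, and $x_{m-1}(A')$ exists and is bad". The definition of $A'$ involves no sample except $S_m$. Conditioning on $S_m$, the induction hypothesis bounds the probability of this event by $p(d-1,m-1)$.

By (2), the two bounds add up to $p(d,m)$. ∎

Since $1-\delta/2\le e^{-\delta/2}$, the failure probability is at most $\Delta$ once

$$
m\ \ge\ \frac2\delta\Big((n-1)\ln\frac2\delta+\ln\frac1\Delta\Big).
$$

As $\ln(2/\delta)\le1/\delta$, any $m\ge 2(n+\ln(1/\Delta))/\delta^2$ suffices. **This proves Theorem A.**

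## 3. Proof of Theorem B

Here a budget of updates plays the role of the dimension. The update rule and its potential function are those of Littlestone's Winnow [13]. Deriving generalization from a bound on the number of updates is also a known idea; see [14] for the Perceptron.

Rescale so that $C(N)=1$. Put

$$
c=\min_{S\ne\emptyset}C(S),\qquad M=\max_S C(S),\qquad \alpha=\frac{\epsilon}{1-\epsilon}.
$$

Then $0<c\le1\le M$ and $\tau=M/c$. Say that $S$ *objects to* $x$ if $x(S)>(1+\alpha)C(S)$. A vector is $\epsilon$-bad exactly when a random coalition objects to it with probability greater than $\delta$.

We describe an allocation as the equal split $b=(1/n,\dots,1/n)$ plus transfers between players. Given weights $w_0>0$ and $w_{ij}\ge0$ for $i\ne j$, let

$$
x^w=b+\sum_{i\ne j}\frac{w_{ij}}{w_0}(e_i-e_j),
$$

where the $e_i$ are the standard basis vectors. There are at most $n^2$ weights. The vector $x^w$ is always balanced, and it equals $b$ when all weights are $1$.

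For a coalition $S$, put $r_S=\max\{1,(1+\alpha)C(S)\}$ and define a vector $g^S$ by

$$
g^S_0=\frac{(1+\alpha)C(S)-b(S)}{r_S},\qquad
g^S_{ij}=\frac{\mathbf 1_{j\in S}-\mathbf 1_{i\in S}}{r_S}.
$$

Its entries lie in $[-1,1]$, and

$$
\langle g^S,w\rangle=\frac{w_0}{r_S}\big((1+\alpha)C(S)-x^w(S)\big). \tag{3}
$$

**Algorithm.** The input is a set $R$ of coalitions with their costs, and a step size $\eta$. Start with all weights equal to $1$. While some $S\in R$ objects to $x^w$, take the lexicographically first such $S$ and multiply each weight $w_k$ by $1+\eta g^S_k$. When none objects, output $x^w$.

**Lemma 2.** *If $0<\eta\le\alpha/(4\tau)$, the algorithm makes at most $K=\lfloor 2\eta^{-2}\ln n\rfloor$ updates on any $R$.*

**Proof.** Suppose there is an update. Then some non-empty coalition objects to $b$, so $(1+\alpha)c<1$. In particular $\eta\le\alpha c/(4M)<1/4$, and the weights stay positive.

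Let $z$ be in the core, and let $P=\{i:z_i>b_i\}$. The entries of $z-b$ sum to zero. Hence $z-b$ is a non-negative combination of transfers $e_i-e_j$ whose coefficients total $z(P)-b(P)\le C(P)\le M$. So $z=x^\pi$ for non-negative weights $\pi$ with $\pi_0=1$ and total $s\le1+M\le2M$. By (3), every non-empty $S$ has

$$
\langle g^S,\pi\rangle\ \ge\ \frac{\alpha C(S)}{r_S}
=\alpha\min\Big\{C(S),\frac1{1+\alpha}\Big\}\ \ge\ \alpha c\ \ge\ 2\eta s .
$$

An update on $S$ changes the total weight by $\eta\langle g^S,w\rangle$, which is negative by (3). So no weight ever exceeds $n^2$. The potential $\Phi=\sum_k\pi_k\ln w_k$ therefore starts at $0$ and never exceeds $2s\ln n$.

Since $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$, each update increases $\Phi$ by at least

$$
\eta\langle g^S,\pi\rangle-\eta^2s\ \ge\ \eta^2s .
$$

There are thus at most $2\eta^{-2}\ln n$ updates. ∎

**Theorem 3.** *With $\eta$ and $K$ as in Lemma 2, the output on $R=\{S_1,\dots,S_m\}$ is $\epsilon$-bad with probability at most $p(K,m)$.*

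**Proof.** Say that a run *uses* a coalition if it makes an update on it. Deleting an unused coalition from $R$ does not change the run.

For a fixed set $F$ of coalitions, let $E_m(F)$ be the event that the run on $F\cup\{S_1,\dots,S_m\}$ uses every member of $F$ and has an $\epsilon$-bad output. We prove by induction on $m$ that

$$
\Pr[E_m(F)]\le p(d,m),\qquad\text{where } d=K-|F|.
$$

The theorem is the case $F=\emptyset$.

If $d<0$, the event is empty by Lemma 2. If $d\ge0$ and $m=0$, the bound is at least $1$. Otherwise suppose that $E_m(F)$ occurs.

*Case 1: $S_m$ belongs to $F$ or is unused.* The run on $F\cup\{S_1,\dots,S_{m-1}\}$ is the same. So $E_{m-1}(F)$ occurs, and the independent sample $S_m$ does not object to its output. This has probability at most $(1-\delta)\,p(d,m-1)$.

*Case 2: $S_m$ is used and does not belong to $F$.* Then $E_{m-1}(F\cup\{S_m\})$ occurs, and $|F\cup\{S_m\}|=|F|+1$. Conditioning on $S_m$, this has probability at most $p(d-1,m-1)$.

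Add the two bounds using (2). ∎

**Deduction of Theorem B.** Suppose $m$ satisfies (1). Choose a rational $\eta>0$, of polynomial bit length, with

$$
\frac{6\ln(2n)}{\delta^2m}\le\eta^2\le\frac{8\ln(2n)}{\delta^2m}.
$$

This choice requires no knowledge of $M$, $c$ or $\tau$. The upper bound and (1) give $\eta\le\alpha/(4\tau)$, and the lower bound gives $K\le\delta^2m/3$. The algorithm makes fewer than $m$ updates, each multiplying the weights by rationals of polynomial size. It therefore runs in polynomial time.

If $\alpha>\tau$, then $(1+\alpha)c>1$ and no coalition objects to $b$. The algorithm outputs $b$ and never fails.

If $\alpha\le\tau$, then (1) gives $m\ge8\ln(2/\Delta)/\delta^2$. By Theorem 3 and $\ln(2/\delta)\le1/\delta$, the failure probability is at most

$$
\exp(K/\delta-\delta m/2)\ \le\ e^{-\delta m/6}\ \le\ \Delta .
$$

**This proves Theorem B.**

When $\tau$ is known, taking $\eta=\alpha/(4\tau)$ in Theorem 3 shows that

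$$
m\ \ge\ \frac2\delta\Big(\frac{32\tau^2}{\alpha^2}\,\ln n\,\ln\frac2\delta+\ln\frac1\Delta\Big)
$$

samples suffice. The dependence on $\delta$ is then $\delta^{-1}\ln(2/\delta)$ in place of the $\delta^{-2}$ in (1).

## 4. Supplement: removing the logarithm from Theorem 1

This section is not needed for Theorems A and B. It combines the two cases of Section 2 with a subsampling argument in the spirit of Clarkson and Shor [15] and of [8].

**Proposition 4.** *The output of the algorithm in Section 2 is bad with probability at most $2^{n-1}(1-\delta/2)^m$. Hence $m\ge\frac2\delta(n\ln2+\ln(1/\Delta))$ samples suffice.*

**Proof.** For $I\subseteq\{1,\dots,m\}$, let $x_I(A)$ be the shortest point of $A$ that satisfies $S_j$ for all $j\in I$. We claim that, if $\dim A=d$ and $x=x_m(A)$ exists, then at least $2^{m-d}$ sets $I$ have $x_I(A)=x$. This is clear for $m=0$. For $m\ge1$ we use induction, with $y$, $A'$ and the two cases from the proof of Theorem 1.

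In Case 1 we have $x=y$. Each of the at least $2^{m-1-d}$ sets $I\subseteq\{1,\dots,m-1\}$ with $x_I(A)=x$ gives two suitable sets, $I$ and $I\cup\{m\}$.

In Case 2, at least $2^{m-d}$ sets $I\subseteq\{1,\dots,m-1\}$ have $x_I(A')=x$. For each of them, $v=x_{I\cup\{m\}}(A)$ equals $x$. Indeed, otherwise both $v$ and $y$ are shorter than $x$. Since $v$ satisfies $S_m$ and $y$ does not, the segment between them meets $A'$. The meeting point is shorter than $x$ and satisfies $S_j$ for all $j\in I$, a contradiction. This proves the claim.

Now let $A$ be the hyperplane of balanced vectors. Call $I$ *misleading* if $x_I(A)$ is bad but satisfies all $m$ samples. A fixed $I$ is misleading with probability at most $(1-\delta)^{m-|I|}$, so the expected number of misleading sets is at most $(2-\delta)^m$. If the output is bad, the claim supplies at least $2^{m-n+1}$ of them. Markov's inequality finishes the proof. ∎
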